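\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bL}{\bm{\Lambda}}
\DeclareMathOperator{\dist}{dist}
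\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp multibubble blow-up rates in three dimensions]{Sharp multibubble blow-up rates for critical and slightly subcritical equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u+(a+\eps V)u=u^{5-\tau}$ on a bounded domain in $\R^3$, with Dirichlet boundary conditions, which blow up as $\eps,\tau\to0$. For $\tau=0$, K\"onig and Laurain found the blow-up rate when the lowest eigenvalue $\rho_a$ of the Green matrix is analytic or has a positive definite Hessian at the concentration points. For Lipschitz $a$, we prove that their formula holds for all Dini continuous $V$ if and only if $\rho_a=o(|\nabla\rho_a|)$ at these points. We extend the formula to $\tau\ge0$, which answers one of their questions. We also compute the next order, which governs the rate when the leading coefficients vanish, for instance when $a\equiv0$.
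\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^2$ boundary. We consider sequences of solutions $u_k\in W^{2,4}(\Omega)$ to
\begin{equation}\label{eq}
\begin{aligned}
-\Delta u_k+(a+\eps_kV)u_k&=u_k^{5-\tau_k}&&\text{in }\Omega,\\
u_k&>0&&\text{in }\Omega,\\
u_k&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\eps_k,\tau_k\ge0$ tend to zero. Throughout, $-\Delta+a$ is coercive and $a$, $V$ are Dini continuous on $\overline\Omega$. The latter means that they have finite norm
\[
\|f\|_D:=\|f\|_\infty+\int_0^1\omega_f(r)\frac{dr}r,\qquad \omega_f(r):=\sup_{|x-y|\le r}|f(x)-f(y)|.
\]

For $\tau_k=0$ this is the problem of Brezis and Nirenberg \cite{BN}, and for $\eps_k=0$ it is the slightly subcritical problem. The question of how fast their solutions blow up goes back to Brezis and Peletier \cite{BP}. The answer involves the Dirichlet Green's function $G_a$ of $-\Delta+a$, its regular part $H_a$ and the Robin function $\phi_a$:
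\[
\Gamma(x):=\frac1{4\pi|x|},\qquad H_a(x,y):=\Gamma(x-y)-G_a(x,y),\qquad \phi_a(x):=H_a(x,x).
\]
If a single bubble forms at $x_0$ and $\phi_a(x_0)>0$, the rate is determined by $\phi_a(x_0)$; see Rey \cite{Rey89} and Han \cite{Han} for $a\equiv0$. If $\phi_a(x_0)=0$, it is determined by $a(x_0)$. This was proved for both problems by Frank, K\"onig and Kova\v r\'ik \cite{FKK}, assuming that $x_0$ is a non-degenerate minimum of $\phi_a$.

For $n$ bubbles, let $\Omega^n_*$ be the set of $n$-tuples $\bx=(x_1,\dots,x_n)$ of distinct points of $\Omega$, and let $M_a(\bx)$ be the matrix with entries
\[
M_a(\bx)_{ii}=\phi_a(x_i),\qquad M_a(\bx)_{ij}=-G_a(x_i,x_j)\quad(i\ne j).
\]
By the Perron--Frobenius theorem, its lowest eigenvalue $\rho_a(\bx)$ is simple and has a positive eigenvector $\bL(\bx)$, which we normalize by $\Lambda_1=1$. For the subcritical problem with $a\equiv0$, Bahri, Li and Rey \cite{BLR} and, in dimension three, Rey \cite{Rey99} found the rate at configurations with $\rho_0>0$.

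The work closest to ours is that of K\"onig and Laurain \cite[Theorem 2.1]{KL}, who treat $\tau_k=0$ with $a\in C^{1,\sigma}_{\rm loc}$ and $V\in C^1$. In that case the peaks $x_{i,k}$ converge to a configuration $\bx_0$ with $\rho_a(\bx_0)=0$ and $\nabla\rho_a(\bx_0)=0$. They prove that if $D^2\rho_a(\bx_0)>0$, or if $\rho_a$ is real-analytic at $\bx_0$, then
\begin{equation}\label{KL}
\lim_{k\to\infty}\eps_ku_k(x_{1,k})^2=12\sqrt3\pi^2\,\frac{\sum_ia(x_{i,0})\Lambda_i(\bx_0)^4}{\int_\Omega V\cG^2},
\end{equation}
where $\cG=4\pi\sqrt3\sum_i\Lambda_i(\bx_0)G_a(\cdot,x_{i,0})$, unless numerator and denominator both vanish. For constant $a$, concentrating solutions are constructed under non-degeneracy or stability assumptions in \cite{DDM,MS} and, for sign-changing solutions, in \cite{LVWW}.

We address three questions about \eqref{KL}. Which assumption on $\rho_a$ does it really need? What is its analogue for the subcritical problem? What is the rate when its numerator or denominator vanishes? The second question is left open in \cite[Remarks 2.2(d)]{KL}, even for $a\equiv0$.

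\section{Main results}

We use the bubbles
\[
B(x):=\Big(1+\frac{|x|^2}3\Big)^{-1/2},\qquad B_{\mu,y}(x):=\mu^{-1/2}B\Big(\frac{x-y}\mu\Big).
\]
We say that solutions $u_k$ of \eqref{eq} \emph{concentrate at} $\bx_0\in\Omega^n_*$ if they have critical points $x_{i,k}\to x_{i,0}$ such that $\mu_{i,k}:=u_k(x_{i,k})^{-2}\to0$ and
\begin{gather*}
\lambda_{i,k}:=(\mu_{i,k}/\mu_{1,k})^{1/2}\to\lambda_{i,0}\in(0,\infty),\qquad \tau_k\lesssim\mu_{1,k},\\
\mu_{i,k}^{1/2}u_k(x_{i,k}+\mu_{i,k}\,\cdot)\to B\ \text{ locally uniformly},\qquad u_k\lesssim\sum_iB_{\mu_{i,k},x_{i,k}}\ \text{ on }\Omega.
\end{gather*}
For $\bz=(\bl,\bx)\in(0,\infty)^n\times\Omega^n_*$ put $\cG_{\bz}:=4\pi\sqrt3\sum_i\lambda_iG_a(\cdot,x_i)$ and
\begin{align*}
\Psi_a(\bz)&:=48\pi^2\langle\bl,M_a(\bx)\bl\rangle,& Q_V(\bz)&:=\int_\Omega V\cG_{\bz}^2,\\
A_f(\bz)&:=12\sqrt3\pi^2\sum_if(x_i)\lambda_i^4,& L(\bz)&:=\sum_i\log\lambda_i^2.
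\end{align*}
The functions $\rho_a$, $\bL$, $\Psi_a$ and $Q_V$ are $C^1$ by Lemma \ref{green}. For a concentrating sequence we write $\bz_k=(\bl_k,\bx_k)\to\bz_0$ and
\begin{gather*}
\mu_k:=\mu_{1,k},\qquad t_k:=\frac{\sqrt3\pi^2}8\,\frac{\tau_k}{\mu_k},\qquad \cG:=\cG_{\bz_0},\qquad Q:=Q_V(\bz_0),\qquad A:=A_a(\bz_0),\\
Q^{(2)}:=\iint_{\Omega\times\Omega}(V\cG)(x)\,G_a(x,y)\,(V\cG)(y)\,dx\,dy .
\end{gather*}
If $M_a(\bx_0)\bl_0=0$ and $a$ is $C^{1,\sigma}$ near the points $x_{i,0}$ for some $\sigma\in(0,1)$, we shall see that the finite part
\begin{equation}\label{vol}
\cV:=\lim_{\varrho\to0}\bigg[\int_{\Omega\setminus\bigcup_i\BB_\varrho(x_{i,0})}\cG^6-\sum_i\lambda_{i,0}^6\Big(\frac{36\pi}{\varrho^3}+\frac{324\pi\,a(x_{i,0})}\varrho\Big)\bigg]
\end{equation}
exists. Finally, we introduce the condition
\begin{equation}\label{L}\tag{L}
|\rho_a(\bx)|=o\big(|\nabla\rho_a(\bx)|\big)\qquad\text{as }\bx\to\bx_0 .
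\end{equation}
It means that for each $c>0$ one has $|\rho_a|\le c|\nabla\rho_a|$ in a neighborhood of $\bx_0$.

\begin{theorem}\label{main}
Every sequence of solutions to \eqref{eq} with $\|u_k\|_\infty\to\infty$ has a subsequence which concentrates at some $\bx_0\in\Omega^n_*$, for some $n\ge1$. Every concentrating sequence has the following properties.
\begin{enumerate}[(i)]
\item \textbf{Concentration points:} We have $t_k\to t_0:=\Psi_a(\bz_0)/n$, and $\bz_0$ is a critical point of $\Psi_a-t_0L$. Moreover $\rho_a(\bx_0)\ge0$, with equality if and only if $t_0=0$. In that case $\bl_0=\bL(\bx_0)$ and $\nabla\rho_a(\bx_0)=0$.
\item \textbf{Global asymptotics:} $\mu_k^{-1/2}u_k\to\cG$ uniformly away from the $x_{i,0}$.
\end{enumerate}
If $\rho_a(\bx_0)>0$, the blow-up rate is given by (i). Suppose now that $\rho_a(\bx_0)=0$.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item \textbf{Blow-up rate:} If $a$ is Lipschitz near the $x_{i,0}$ and \eqref{L} holds, then
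\begin{equation}\label{law1}
nt_k=\eps_kQ-\mu_kA+o(\eps_k+\mu_k).
\end{equation}
\item \textbf{Vanishing potential:} If $a=0$ near the $x_{i,0}$, then, with no further assumption on $\rho_a$,
\begin{equation}\label{law0}
nt_k=\eps_kQ-\mu_k^2\cV+o(\eps_k+\mu_k^2).
\end{equation}
\item \textbf{The next order:} Let $a$ be $C^{1,\sigma}$ near the $x_{i,0}$, and let $\rho_a$ be $C^2$ near $\bx_0$ with $D^2\rho_a(\bx_0)$ invertible. Denote by $\nabla'$ the gradient at $\bz_0$ within the hyperplane $\{\lambda_1=1\}$. Then the Hessian $\mathsf H$ of $\Psi_a|_{\{\lambda_1=1\}}$ at $\bz_0$ is invertible and, with $\bm w_k:=\nabla'(-\eps_kQ_V+\frac12\mu_kA_a+t_kL)$,
\begin{equation}\label{law2}
\begin{split}
nt_k={}&\eps_kQ-\mu_kA-\eps_k^2Q^{(2)}-\eps_k\mu_kA_V(\bz_0)-\mu_k^2\cV\\
&+\big\langle\tfrac12\bm w_k+\eps_k\nabla'Q_V-\mu_k\nabla'A_a,\ \mathsf H^{-1}\bm w_k\big\rangle+o(\eps_k^2+\mu_k^2).
\end{split}
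\end{equation}
\end{enumerate}
\end{theorem}

For $\tau_k=0$, formula \eqref{law1} is \eqref{KL}. Our second theorem shows that it breaks down at \emph{every} critical zero of $\rho_a$ where \eqref{L} fails.

\begin{theorem}\label{nec}
Let $\rho_a(\bx_0)=0$ and $\nabla\rho_a(\bx_0)=0$, and suppose that \eqref{L} fails. Let $f:(0,1)\to(0,\infty)$ be continuous. Then there are a Dini continuous function $V$, smooth away from the $x_{i,0}$, and solutions of \eqref{eq} with $\tau_k=0$ and $\eps_k>0$ which concentrate at $\bx_0$, such that
\[
Q\ne0\qquad\text{and}\qquad\mu_k\le f(\eps_k).
\]
In particular, if $a$ is Lipschitz near the $x_{i,0}$, then \eqref{L} is necessary and sufficient for \eqref{law1} to hold for all Dini continuous $V$ and all sequences concentrating at $\bx_0$. The same is true for \eqref{KL}.
\end{theorem}

The following limits are immediate from Theorem \ref{main}. We abbreviate $[F,\tilde F]:=\langle\nabla'F,\mathsf H^{-1}\nabla'\tilde F\rangle$.

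\begin{corollary}\label{cor}
Let $(u_k)$ concentrate at a zero $\bx_0$ of $\rho_a$.
\begin{enumerate}[(a)]
\item Let $\eps_k=0$. Under the assumptions of (iii) and of (iv), respectively,
\[
\tau_ku_k(x_{1,k})^4\to-\frac{96}n\sum_ia(x_{i,0})\lambda_{i,0}^4,\qquad\quad \tau_ku_k(x_{1,k})^6\to-\frac{8\,\cV}{\sqrt3\pi^2n}.
\]
\item Let $\tau_k=0$. Under the assumption of (iv), $\eps_ku_k(x_{1,k})^4\to\cV/Q$ if $Q\ne0$. Under the assumptions of (v), put $c_1=\cV+\frac38[A_a,A_a]$ and $c_2=Q^{(2)}+\frac12[Q_V,Q_V]$. Then
\begin{align*}
\eps_ku_k(x_{1,k})^4&\to c_1/Q&&\text{if }A=0\ne Q,\\
\eps_k^{-2}u_k(x_{1,k})^{-2}&\to-c_2/A&&\text{if }Q=0\ne A.
\end{align*}
If $A=Q=0$, then
\[
c_2\eps_k^2+\big(A_V(\bz_0)-[Q_V,A_a]\big)\eps_k\mu_k+c_1\mu_k^2=o(\eps_k^2+\mu_k^2).
\]
\end{enumerate}
\end{corollary}

\begin{remarks}
\begin{enumerate}[(a)]
\item Both hypotheses of \cite{KL} imply \eqref{L}. An invertible Hessian, of any signature, gives $|\rho_a|\lesssim|\nabla\rho_a|^2$. Analyticity gives $|\rho_a|\lesssim|\nabla\rho_a|^{1+\alpha}$ for some $\alpha>0$, by the gradient inequality of \L ojasiewicz \cite{Lo}. Condition \eqref{L} also holds if $\rho_a$ is convex near its critical zero $\bx_0$, however flat it is, because then $0\le\rho_a(\bx)\le\nabla\rho_a(\bx)\cdot(\bx-\bx_0)$.

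\item Corollary \ref{cor}(a) answers the question in \cite[Remarks 2.2(d)]{KL}. For $n=1$ its first formula is the one conjectured in \cite{BP} and proved in \cite{FKK}, up to normalization. For constant $a$, condition \eqref{L} is automatic, since $\rho_a$ is then analytic \cite[Section 4.4]{KL}. For $a\equiv0$ the first limit is zero, and the relevant coefficient is the nonlocal quantity $\cV$.

\item In \cite{KL} the coefficients are only assumed continuous at $\partial\Omega$, and concentration is quoted from results based on \cite{DL}, where potentials are H\"older continuous up to the boundary. In Theorem \ref{main}, Dini continuity away from the $x_{i,0}$ serves only to exclude concentration at the boundary. The proofs of (i)--(v) apply to any concentrating sequence if $a,V\in C(\overline\Omega)$ are Dini continuous near the $x_{i,0}$.

\item The function $V$ in Theorem \ref{nec} need not be $C^1$. We do not claim that \eqref{L} is necessary for one prescribed $V$, such as $V\equiv0$. Nor do we claim that the limits in Corollary \ref{cor} are always non-zero. When one vanishes, it gives only a one-sided bound on the rate.
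\end{enumerate}
\end{remarks}

Our proof of concentration follows the scheme of Li--Zhu \cite{LZ} and Druet--Laurain \cite{DL}. We do not use the superquadratic pointwise expansion of \cite{KL}. We use instead a finite-dimensional reduction around the approximate solution of \cite{DDM,MS}, with local Pohozaev identities as reduced equations, as in Peng--Wang--Yan \cite{PWY}. We parametrize it by the exact positions and heights of the peaks, so that it both describes given solutions and produces new ones.

\subsection{Structure of the paper}
In Section \ref{sec3} we prove concentration and set up the reduction. In Section \ref{sec4} we expand the reduced equations, compute their sum to one more order, and deduce Theorem \ref{main}. Theorem \ref{nec} is proved in Section \ref{sec5}, by solving infinitely many reduced systems at once with $V$ among the unknowns. Two appendices contain facts on Green's functions and some integrals.

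\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the point and of the small parameters, and $f\sim g$ if also $g\lesssim f$. The ball of radius $r$ about $x$ is $\BB_r(x)$, and $\BB_r=\BB_r(0)$. A bar denotes the spherical mean. We put $p=5-\tau$ and $G_h[f]=\int_\Omega G_h(\cdot,y)f(y)\,dy$. The set of $h$ with $\|h\|_D\le K$ and $-\Delta+h\ge1/K$ is denoted by $\cH_K$. It is compact in $C(\overline\Omega)$, since $\omega_h(r)\le K/\log(1/r)$. We often drop the index $k$.

\section{Asymptotic analysis of $u_k$}\label{sec3}

\subsection{Pohozaev identities}
Let $X_0u=x\cdot\nabla u+\frac12u$ and $X_lu=\partial_lu$ for $l=1,2,3$. For a Dini continuous $h$ and a ball $\BB_r$ with outer normal $\nu$, put
\begin{align*}
P_0(u)&=\int_{\partial\BB_r}\Big(r(\partial_\nu u)^2-\frac r2|\nabla u|^2+\frac12u\,\partial_\nu u\Big)-\int_{\BB_r}hu\,X_0u,\\
P_l(u)&=\int_{\partial\BB_r}\Big(\partial_\nu u\,\partial_lu-\frac12\big(|\nabla u|^2+h(0)u^2\big)\nu_l\Big)-\int_{\BB_r}(h-h(0))\,u\,\partial_lu .
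\end{align*}
For $u\in W^{2,4}$ let $\Pi_l(u):=\int_{\BB_r}(\Delta u-hu+u_+^p)X_lu$. Integration by parts gives
\begin{equation}\label{poh}
\begin{aligned}
\Pi_0(u)&=P_0(u)-\frac\tau{2(p+1)}\int_{\BB_r}u_+^{p+1}+\frac r{p+1}\int_{\partial\BB_r}u_+^{p+1},\\
\Pi_l(u)&=P_l(u)+\frac1{p+1}\int_{\partial\BB_r}u_+^{p+1}\nu_l\qquad(l\ge1).
\end{aligned}
\end{equation}
If $g=\alpha/|x|+R$ solves $\Delta g=hg$ away from $0$ and $R$ is Lipschitz, the same computation on annuli shows that $P_l(g)$ does not depend on $r$. Letting $r\to0$, we find
\begin{equation}\label{pohsing}
P_0(g)=-2\pi\alpha R(0),\qquad P_l(g)=-4\pi\alpha\lim_{r\to0}\overline{\partial_lR}(r)\quad(l\ge1).
\end{equation}

\subsection{Concentration}
We use two Liouville theorems. The positive solutions of $-\Delta v=v^5$ on $\R^3$ are the bubbles \cite{CGS}, and there is no positive solution on a half-space with zero boundary values \cite{GS}. Let $\gamma=(p-1)/2$. \emph{Rescaling by $\ell$ at $y$} means passing to $\ell^{1/\gamma}u(y+\ell\,\cdot)$, which replaces the potential $h$ by $\ell^2h(y+\ell\,\cdot)$. In this subsection we pass to subsequences freely.

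\begin{lemma}\label{local}
Let $u_k>0$ solve $-\Delta u_k+h_ku_k=u_k^{p_k}$ in $\BB_4$, with $0\le\tau_k\to0$. Suppose that $\|h_k\|_D\lesssim1$, $|x|u_k^\gamma\lesssim1$, $\nabla u_k(0)=0$ and $\sup_{\BB_1}u_k\to\infty$. Put $\hat\mu=u_k(0)^{-\gamma}$ and $\theta=\hat\mu u_k(0)$. Then $\hat\mu\to0$, $u_k(\hat\mu\,\cdot)/u_k(0)\to B$ in $C^1_{\rm loc}$, and
\begin{equation}\label{upper}
u_k\lesssim u_k(0)B(\cdot/\hat\mu)\qquad\text{on }\BB_2 .
\end{equation}
Moreover $\tau_k\lesssim\hat\mu$, and $u_k/\theta\to g>0$ in $C^1_{\rm loc}(\BB_2\setminus\{0\})$. If $\|h_k\|_D\to0$, then
\begin{equation}\label{balance}
g=\sqrt3/|x|+b\quad\text{with $b$ harmonic},\qquad b(0)\le0,\qquad\nabla b(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_k$ maximize $u_k$ on the closed unit ball and let $\ell_k=u_k(y_k)^{-\gamma}$, so that $|y_k|\lesssim\ell_k\to0$. After rescaling by $\ell_k$ at $0$, the functions converge to a bubble with maximum $1$ and a critical point at $0$. This bubble is $B$, which proves the first two claims. Since $|\Delta u_k|\lesssim|x|^{-2}u_k$, Harnack's inequality holds uniformly on the annuli $r/2\le|x|\le2r$, $r\le1$, and $|x||\nabla u_k|\lesssim u_k$ on $\BB_2$.

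\emph{The bound \eqref{upper} implies the remaining claims.} By dominated convergence, $u_k^p/\theta\to4\pi\sqrt3\,\delta_0$ and $u_k/\theta\to g$ in $L^1$. Hence $g\not\equiv0$, and $g>0$ by Harnack's inequality. On $\BB_1$, \eqref{poh} and \eqref{int1} give
\[
\theta^{-2}P_0(u_k)=\Big(\frac{\sqrt3\pi^2}{16}+o(1)\Big)\frac{\tau_k}{\hat\mu}+o(1),\qquad\theta^{-2}P_l(u_k)=o(1)\quad(l\ge1).
\]
The volume integrals in $P_0,\dots,P_3$ are $O(\theta^2\|h_k\|_D)$. Thus $\tau_k\lesssim\hat\mu$. If $\|h_k\|_D\to0$, then $-\Delta g=4\pi\sqrt3\,\delta_0$, and \eqref{pohsing} with $h=0$ yields \eqref{balance}.

\emph{Proof of \eqref{upper}.} The function $w=1+r\bar u_k'/\bar u_k=r(\log(r\bar u_k))'$ satisfies
\[
rw'=w(1-w)+\vartheta,\qquad\vartheta:=r^2\Delta\bar u_k/\bar u_k=O(r^2+r^2\bar u_k^{p-1}).
\]
Let $r_k\le1$ be maximal such that $w\le1/3$ on $[3\hat\mu,r_k]$. The convergence to $B$ shows that $r_k/\hat\mu\to\infty$. On this interval $\bar u_k\lesssim u_k(0)(\hat\mu/r)^{2/3}$, so $|\vartheta|\lesssim r^2+(\hat\mu/r)^{1/2}$. Integrating backwards from $r_k$ and using $1-w\ge2/3$, we get
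\[
w(r)\le\frac13\Big(\frac r{r_k}\Big)^{2/3}+\int_r^{r_k}\Big(\frac r\varrho\Big)^{2/3}|\vartheta(\varrho)|\frac{d\varrho}\varrho .
\]
Hence $\int_{3\hat\mu}^{r_k}w_+\,dr/r\lesssim1$ and $r\bar u_k\lesssim\theta$. By Harnack's inequality, the bound \eqref{upper} holds on $\BB_{2r_k}$, and it holds on $\BB_2$ unless $r_k\to0$.

If $r_k\to0$, rescale by $r_k$. The rescaled functions satisfy the hypotheses and \eqref{upper}, hence \eqref{balance}. By Harnack's inequality their limit $g$ extends to a positive harmonic function on $\R^3\setminus\{0\}$, so $b$ is constant. Now $w(r_k)=1/3$ forces $b=\sqrt3/2$, contradicting \eqref{balance}.
\end{proof}

\begin{proposition}\label{conc}
If $u_k$ solves \eqref{eq} and $\|u_k\|_\infty\to\infty$, then a subsequence concentrates at some $\bx_0\in\Omega^n_*$.
\end{proposition}

\begin{proof}
\emph{Step 1. Selection of points.} Let $d=\dist(\cdot,\partial\Omega)$, and let $C_k$ be the compact set of critical points of $u_k$ where $d\,u_k^\gamma\ge1$. We choose points successively. Each maximizes $u_k$ among those $x\in C_k$ with $|x-y|u_k(x)^\gamma\ge1$ for all previously chosen $y$. This stops at a finite set $S_k\subset C_k$ with
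\begin{equation}\label{select}
|x-y|u_k(x)^\gamma\ge1\ \text{ for distinct }x,y\in S_k,\qquad\dist(\cdot,S_k)u_k^\gamma<1\ \text{ on }C_k .
\end{equation}
We claim that $\min\{1,\dist(\cdot,S_k)\}u_k^\gamma\lesssim1$ on $\Omega$. Otherwise, rescale by $u_k(y_k)^{-\gamma}$ at a maximum point $y_k$ of this function. The limit solves $-\Delta v=v^5$ with $0\le v\le v(0)=1$, on $\R^3$ or on a half-space with zero boundary values. So it is $B$. Its strict maximum produces points of $C_k$ which violate the second part of \eqref{select}. This proves the claim, and shows $S_k\ne\emptyset$.

\emph{Step 2. An alternative.} We shall look at $u_k$ on three scales. On each, the rescaled domains converge to $\Omega_\infty$, which is $\R^3$, a half-space or $\Omega$. The points of $S_k$ will be locally uniformly separated from each other and from the boundary, so they converge to a locally finite set $S\subset\Omega_\infty$. By Step 1, the rescaled $u_k$ are locally bounded on $\overline{\Omega_\infty}\setminus S$.

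Suppose they are unbounded near some point of $S$. After a fixed dilation, Lemma \ref{local} applies there. By Harnack's inequality, $u_k/\theta$ is locally bounded on $\Omega_\infty\setminus S$. This extends to the boundary by the Carleson estimate \cite{CFMS}, which bounds a positive solution near a boundary portion where it vanishes by its value at an interior point. (The bounded zero-order coefficient is removed by dividing by a positive solution on a small ball.) In particular $u_k\to0$ away from $S$. If $u_k$ were bounded near another point of $S$, it would tend to zero there by Harnack's inequality, contrary to \eqref{select}. So Lemma \ref{local} applies at all points of $S$, with comparable values of $\theta$.

If in addition the scale tends to zero, so do the Dini norms of the rescaled potentials. Then $u_k/\theta$ converges to a positive harmonic function $g$ on $\Omega_\infty\setminus S$ which vanishes on $\partial\Omega_\infty$. Near each $q\in S$,
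\begin{equation}\label{bq}
g=\frac{\alpha_q}{|x-q|}+b_q,\qquad\alpha_q>0,\quad b_q(q)\le0,\quad\nabla b_q(q)=0 .
\end{equation}

\emph{Step 3. We have $|x-y|\gtrsim d(x)$ for distinct $x,y\in S_k$.} Otherwise, take $x_k,y_k$ minimizing $|x-y|/d(x)$ and rescale by $|x_k-y_k|$ at $x_k$. Step 2 applies with $\Omega_\infty=\R^3$, and $S$ contains two points $0$ and $q$. If the rescaled functions are locally bounded, their limit is non-zero by \eqref{select}. It is then a bubble with two critical points, which is impossible. Otherwise the maximum principle gives $g\ge\alpha_0/|x|+\alpha_q/|x-q|$. Hence $b_0(0)>0$, contradicting \eqref{bq}.

\emph{Step 4. We have $d\gtrsim1$ on $S_k$.} Otherwise, rescale by $\min_{S_k}d$. By Step 3, we may apply Step 2 with $\Omega_\infty=\{x_3>0\}$ and $e_3\in S\subset\{x_3\ge1\}$. Since $S_k\subset C_k$, a locally bounded sequence would converge to a positive solution on the half-space, which is impossible. So \eqref{bq} holds. Let $q^*$ be the mirror image of $q$. The Riesz decomposition of $g$ reads
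\[
g=cx_3+\sum_{q\in S}\alpha_q\Big(\frac1{|x-q|}-\frac1{|x-q^*|}\Big),\qquad c\ge0 .
\]
Apply $\partial_3+\frac12$ to $b_{e_3}$ at $e_3$. The term $|x+e_3|^{-1}$ contributes zero, and we find
\[
0\ge\frac12b_{e_3}(e_3)=\frac32c+\sum_{q\ne e_3}\alpha_q\frac{|q|^2-1}2\Big(\frac1{|e_3-q|^3}-\frac1{|e_3-q^*|^3}\Big).
\]
Every term of the sum is positive, so $c=0$ and $S=\{e_3\}$. But then $\partial_3b_{e_3}(e_3)\ne0$, contradicting \eqref{bq}.

\emph{Step 5.} By Steps 3 and 4, Step 2 applies without rescaling, and $S$ is finite. Since $\tau_k\lesssim\hat\mu$, at each $x\in S_k$ we have $\hat\mu\,u_k(x)^2\to1$ and $\theta\sim\hat\mu^{1/2}$. This gives all the properties in the definition of concentration.
\end{proof}

\subsection{A quantitative bound}\label{setup}
Fix $K>1$, $\beta\in(0,\frac12)$ and a compact subset of $\Omega^n_*$. Let $\bx$ lie in this set, and let
\[
h\in\cH_K,\qquad\bl\in[K^{-1},K]^n,\qquad0\le\tau\le K\mu,\qquad t=\frac{\sqrt3\pi^2}8\frac\tau\mu,
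\]
with $\mu>0$ small. All estimates below are uniform in these parameters. Fix $\delta>0$ so small that the balls $\BB_{3\delta}(x_i)$ are disjoint and contained in $\Omega$. Put $\bb_i=\BB_\delta(x_i)$, $r_i=|x-x_i|$, $r=\min_ir_i$ and $s=\mu+r$. With $\mu_i=\lambda_i^2\mu$, define
\begin{gather*}
B_i=B_{\mu_i,x_i},\qquad Z_{i0}=\mu_i\partial_{\mu_i}B_i,\qquad Z_{il}=-\mu_i\partial_lB_i,\qquad\cB=\mu^{1/2}/s\sim\sum_iB_i,\\
\cU=4\pi\sqrt3\sum_i\mu_i^{1/2}G_h(\cdot,x_i),\qquad g_i=\frac{\sqrt3\mu_i^{1/2}}{r_i},\qquad D_i=B_i-g_i,\qquad R_i=\cU-g_i .
\end{gather*}
Errors will be measured by
\[
m:=|M_h(\bx)\bl|+t,\qquad\eta:=\mu^{1-\beta}(m+\mu).
\]
We have $R_i(x_i)=-4\pi\sqrt3\mu^{1/2}(M_h\bl)_i$. By Lemma \ref{green} and direct computation,
\begin{equation}\label{RD}
\begin{gathered}
|R_i|\lesssim\mu^{1/2}(m+r),\qquad|\nabla R_i|\lesssim\mu^{1/2}\qquad\text{on }\BB_{2\delta}(x_i),\\
|D_i|+r_i|\nabla D_i|+|\mu\partial_\mu D_i|\lesssim\mu^{5/2}r_i^{-1}(\mu+r_i)^{-2}.
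\end{gathered}
\end{equation}
Since $\tau\log(1/\mu)\lesssim\eta$, we also have
\begin{equation}\label{tau}
|v_+^p-v_+^5|\lesssim\eta\cB^5,\qquad|pv_+^{p-1}-5v_+^4|\lesssim\eta\cB^4\qquad\text{if }|v|\lesssim\cB .
\end{equation}
Our approximate solution is $U=G_h[\sum_iB_i^5]$. We use the norms
\[
\|\varphi\|_*=\sup_\Omega|\varphi|/\cB,\qquad\|f\|_{**}=\sup_\Omega\mu^{-1/2-\beta}s^{3+\beta}|f| .
\]
From $G_h\lesssim\Gamma$ we get $\|G_h[f]\|_*\lesssim\|f\|_{**}$. Moreover,
\begin{equation}\label{weight}
\|\cB^4\varphi\|_{**}=\sup_\Omega(\mu/s)^{2-\beta}|\varphi|/\cB .
\end{equation}

\begin{proposition}\label{red}
There is $c_*>0$ such that, for small $\mu$, exactly one pair $(u,c)\in(W^{2,4}\cap H^1_0)(\Omega)\times\R^{4n}$ with $\|u-U\|_*\le c_*$ solves
\begin{equation}\label{proj}
\begin{gathered}
-\Delta u+hu=u_+^p+\sum_{i,l}c_{il}B_i^4Z_{il},\\
u(x_i)=\mu_i^{-1/2},\qquad\nabla u(x_i)=0\qquad(i=1,\dots,n).
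\end{gathered}
\end{equation}
It depends continuously on $\bl$ and on $h$, with respect to the sup norm. With $\psi_i:=u-B_i-R_i$,
\begin{equation}\label{psi}
\Big|u-\cU-\sum_jD_j\Big|\lesssim\eta\cB\ \text{ on }\Omega,\qquad|\psi_i|+s|\nabla\psi_i|\lesssim\eta\cB\ \text{ on }\bb_i .
\end{equation}
If $(u_k)$ concentrates, then for large $k$ the pair belonging to $h=a+\eps_kV$, $\bz_k$, $\mu_k$ and $\tau_k$ is $(u_k,0)$.
\end{proposition}

\begin{proof}
\emph{The error.} The function $E=U-\cU-\sum_jD_j$ solves $(-\Delta+h)E=-h\sum_jD_j$ and is $O(\mu^{5/2})$ on $\partial\Omega$. By \eqref{RD},
\[
|E|\lesssim\mu^{5/2}+\sum_j\Gamma*(|D_j|1_\Omega)\lesssim\mu^2\log(1/\mu)\,\cB .
\]
Thus $|U-B_i|\lesssim\mu^{1/2}(m+r)+\eta\cB$ on $\bb_i$. Together with \eqref{tau}, this gives $\|U^p-\sum_jB_j^5\|_{**}\lesssim\eta$. Put $\ell_i(\varphi)=(\mu^{1/2}\varphi(x_i),\mu^{3/2}\nabla\varphi(x_i))$. Since $|\Delta(U-B_i)|\lesssim\mu^{-1/2}$ on $\BB_\mu(x_i)$, the gradient estimate on this ball gives $|\ell_i(U-B_i)|\lesssim\eta$.

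\emph{The linear problem.} We claim that if $\varphi\in W^{2,4}\cap H^1_0$ solves
\[
(-\Delta+h-5U^4)\varphi=f+\sum_{i,l}c_{il}B_i^4Z_{il},
\]
then $\|\varphi\|_*+|c|\lesssim\|f\|_{**}+\sum_i|\ell_i(\varphi)|$. Otherwise there is a sequence with $\mu\to0$ along which the left side is $1$ and the right side tends to $0$. Along a subsequence, $\mu_i^{1/2}\varphi(x_i+\mu_i\,\cdot)$ converges in $C^1_{\rm loc}$ to a function $\tilde\varphi$ with
\[
-\Delta\tilde\varphi-5B^4\tilde\varphi=\sum_l\tilde c_{il}B^4Z_l,\qquad|\tilde\varphi|\lesssim B,\qquad\tilde\varphi(0)=0,\quad\nabla\tilde\varphi(0)=0 .
\]
Here $Z_l=-X_lB$ and $\tilde c=\lim c$. Testing with $Z_l$ gives $\tilde c_{il}=0$. Every solution of $-\Delta v=5B^4v$ that tends to zero at infinity is a combination of $Z_0,\dots,Z_3$ \cite[Lemma 2.4]{CL}. The conditions at the origin then force $\tilde\varphi=0$. By \eqref{weight}, $\|U^4\varphi\|_{**}\to0$. Applying $G_h$ to the equation gives $\|\varphi\|_*\to0$, a contradiction.

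The map $(\varphi,c)\mapsto(f,(\ell_i(\varphi))_i)\in L^4\times\R^{4n}$ is a compact perturbation of an isomorphism. It is injective, hence bijective, and it depends continuously on the parameters.

\emph{The nonlinear problem.} For $u=U+\varphi$, \eqref{proj} is the linear problem with
\[
f=(U+\varphi)_+^p-\sum_jB_j^5-5U^4\varphi,\qquad\ell_i(\varphi)=-\ell_i(U-B_i).
\]
On $\{\|\varphi\|_*\le c_*\}$ the map $\varphi\mapsto f$ has Lipschitz constant $O(c_*+\eta)$, by \eqref{tau} and \eqref{weight}. The contraction principle gives existence, uniqueness, continuity and $\|\varphi\|_*+|c|\lesssim\eta$.

This proves \eqref{psi} except for the gradient bound. On $\BB_{2\delta}(x_i)$,
\[
-\Delta\psi_i=-h(D_i+\psi_i)+u_+^p-B_i^5+\sum_{j,l}c_{jl}B_j^4Z_{jl}.
\]
So $s^2|\Delta\psi_i|\lesssim\eta\cB$ for $r\ge\mu/2$, and scaled interior estimates give the gradient bound for $r\ge\mu$. For $r\le2\mu$ we have $|u-B_i|+\mu^2|\Delta(u-B_i)|\lesssim\eta\mu^{-1/2}$. Interior estimates for $u-B_i$ and \eqref{RD} give the bound for $r\le\mu$.

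Finally, for a concentrating sequence \eqref{tau} and \eqref{weight} give $\|u_k^p-\sum_jB_j^5\|_{**}\to0$. Hence $\|u_k-U\|_*\to0$, and uniqueness applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{The main expansions}
We keep the setting of Section \ref{setup}. Vectors in $\R^{4n}$ are indexed by the variables $\lambda_i$ and $x_i$. Let
\[
\kappa_i:=g_i^2-B_i^2=\frac{9\mu_i^3}{r_i^2(3\mu_i^2+r_i^2)},
\]
and define $\cK[h]\in\R^{4n}$, linear in $h$, by
\[
\cK[h]_{\lambda_i}=-\frac2{\mu\lambda_i}\int_{\bb_i}h\,(1+r\partial_r)\kappa_i,\qquad\cK[h]_{x_i}=-\frac1\mu\int_{\bb_i}(h-h(x_i))\nabla\kappa_i .
\]
By \eqref{int1}, $\int_{\R^3}\kappa_i=6\sqrt3\pi^2\mu_i^2$. Scaling and dominated convergence therefore give
\begin{equation}\label{K}
\begin{gathered}
\cK[h]_{\lambda_i}=\frac\mu2\partial_{\lambda_i}A_h+o(\mu),\qquad|\cK[h]_{x_i}|\lesssim\int_0^\delta\omega_{h|_{\bb_i}}(r)\frac{\mu^2}{\mu^2+r^2}\frac{dr}r,\\
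\cK[h]_{x_i}=\frac\mu2\nabla_{x_i}A_h+o(\mu)\qquad\text{for a fixed $h$ which is $C^1$ on }\overline{\bb_i}.
\end{gathered}
\end{equation}
In particular $\cK[h]=o(1)$ for each fixed Dini continuous $h$, and $\cK[h]=O(\mu)$ if $h$ is Lipschitz on the balls $\bb_i$.

\begin{proposition}\label{exp}
There is a map $\cF=\cF(h,\bz,\mu,\tau)\in\R^{4n}$, continuous in $\bl$ and in $h$ for the sup norm, such that $c=0$ in \eqref{proj} if and only if $\cF=0$. It satisfies
\begin{equation}\label{F}
\cF=\nabla\Psi_h(\bz)-t\nabla L(\bz)-\cK[h]+O(\eta).
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be given by Proposition \ref{red}, and let $\Pi_{il}$, $P_{il}$ be the Pohozaev functionals on $\bb_i$, centered at $x_i$. Define
\[
\cF_{\lambda_i}=\frac4{\mu\lambda_i}\Pi_{i0}(u),\qquad\cF_{x_i}=\frac2\mu\big(\Pi_{il}(u)\big)_{l=1}^3 .
\]
By \eqref{proj}, $\Pi_{il}(u)=-\sum_{j,l'}c_{jl'}\int_{\bb_i}B_j^4Z_{jl'}X_lu$. Multiply the equations with $l\ge1$ by $\mu_i$. By \eqref{RD} and \eqref{psi}, the matrix of this system then tends to the diagonal matrix with entries $\int B^4Z_l^2$. So $\cF=0$ if and only if $c=0$.

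By \eqref{pohsing} and Lemma \ref{green}(ii),
\[
P_{i0}(\cU)=24\pi^2\mu\lambda_i(M_h\bl)_i=\frac{\mu\lambda_i}4\partial_{\lambda_i}\Psi_h,\qquad\big(P_{il}(\cU)\big)_{l=1}^3=\frac\mu2\nabla_{x_i}\Psi_h .
\]
We compare $u=B_i+R_i+\psi_i$ with $\cU=g_i+R_i$. By \eqref{psi}, their boundary integrals differ by $O(\mu\eta)$. The volume terms containing $\psi_i$ are bounded by a constant times
\[
\eta\int_{\bb_i}\cB^2\Big(1+\frac{\omega_h(r)}s\Big)\lesssim\mu\eta .
\]
The volume terms linear in $R_i$ differ by at most a constant times
\[
\int_{\bb_i}\big(|D_i||\nabla R_i|+(|D_i|+|\nabla D_i|)|R_i|\big)\lesssim\mu^2m+\mu^3\log\frac1\mu\lesssim\mu\eta .
\]
The terms quadratic in $R_i$ agree. Hence
\begin{align*}
P_{i0}(u)-P_{i0}(\cU)&=\frac12\int_{\bb_i}h\,(1+r\partial_r)\kappa_i+O(\mu\eta),\\
P_{il}(u)-P_{il}(\cU)&=\frac12\int_{\bb_i}(h-h(x_i))\,\partial_l\kappa_i+O(\mu\eta)\qquad(l\ge1).
\end{align*}
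The boundary integrals of $u_+^{p+1}$ in \eqref{poh} are $O(\mu^3)$. Finally, by \eqref{tau}, \eqref{psi} and \eqref{int1},
\[
\frac\tau{2(p+1)}\int_{\bb_i}u_+^{p+1}=\frac\tau{12}\Big(\int_{\R^3}B^6+O(\eta)\Big)=\frac{\mu t}2+O(\mu\eta).
\]
Since $\partial_{\lambda_i}L=2/\lambda_i$, this proves \eqref{F}.
\end{proof}

From now on let $(u_k)$ be a concentrating sequence, and let $h=a+\eps_kV$, $\bz=\bz_k$ and $\mu=\mu_k$. Then $\cF=0$. The $\bl$-components of \eqref{F} give $m\lesssim\mu+t+\eta$, and hence
\begin{equation}\label{system}
m\lesssim\mu+t,\qquad\nabla\Psi_h(\bz)=t\nabla L(\bz)+\cK[h]+O\big(\mu^{1-\beta}(\mu+t)\big).
\end{equation}
This holds for every $\beta\in(0,\frac12)$. Multiplying the $\lambda_i$-component by $\lambda_i/2$ and summing, we obtain
\begin{equation}\label{sum1}
nt=\Psi_h(\bz)-\mu A_h(\bz)+o(\mu+t).
\end{equation}

\subsection{A refined expansion}
The sum \eqref{sum1} can be computed more precisely than the individual equations, without a better approximation of $u_k$. The reason is that varying all scales simultaneously gives an almost exact solution of the linearized equation on the whole of $\Omega$.

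\begin{proposition}\label{refined}
Suppose that $t\to0$ and that $a$ is $C^{1,\sigma}$ near the $x_{i,0}$. Then the limit \eqref{vol} exists, and
\begin{equation}\label{sum2}
nt=\Psi_h(\bz)-\mu A_h(\bz)-\mu^2\cV+o(\mu^2+\eps\mu+t^2).
\end{equation}
\end{proposition}

\begin{proof}
Call a term \emph{negligible} if it is $o(\mu^3+\eps\mu^2+\mu t^2)$. By \eqref{system} and $\beta<\frac12$, the terms $\eta^2$, $\mu^2m^2$ and $\mu^3m\log(1/\mu)$ are negligible.

\emph{Step 1. Spherical means.} About $x_i$ we have
\[
\bar h(r)=h(x_i)+O\big(r^{1+\sigma}+\eps\omega_V(r)\big).
\]
Since $\Delta R_i=h(g_i+R_i)$, two radial integrations and \eqref{RD} give
\begin{equation}\label{mean}
\bar R_i(r)=R_i(x_i)+\frac{\sqrt3}2\mu_i^{1/2}h(x_i)\,r+\mu^{1/2}O\big(r^{2+\sigma}+mr^2+\eps r\omega_V(r)\big).
\end{equation}
As $m\to0$, we have $M_a(\bx_0)\bl_0=0$. The same argument therefore gives, about $x_{i,0}$,
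\begin{equation}\label{meanG}
\cG=\frac{\sqrt3\lambda_{i,0}}r+O(r),\qquad\bar\cG(r)=\sqrt3\lambda_{i,0}\Big(\frac1r+\frac{a(x_{i,0})}2r\Big)+O(r^{2+\sigma}),
\end{equation}
and the second expansion may be differentiated once. So the spherical mean of $\cG^6$ is $27\lambda_{i,0}^6(r^{-6}+3a(x_{i,0})r^{-4})+O(r^{\sigma-3})$. This shows that \eqref{vol} exists.

\emph{Step 2. Testing the equation.} Let $\zeta_i$ be the translate to $x_i$ of a fixed radial cutoff, equal to $1$ on $\bb_i$ and supported in $\BB_{2\delta}(x_i)$. Put
\[
\tilde U=\cU+\sum_i\zeta_iD_i,\qquad Y=\mu\partial_\mu\tilde U,\qquad\cE=(-\Delta+h)\tilde U-\tilde U^5,
\]
where the derivative is taken at fixed $h$ and $\bz$. Then $\tilde U,Y\in H^2\cap H^1_0$, $|Y|\lesssim\cB$ and $|u_k-\tilde U|\lesssim\eta\cB$. On $\bb_i$,
\[
\tilde U=B_i+R_i,\qquad Y=Z_{i0}+\tfrac12R_i,\qquad\cE=hD_i+B_i^5-(B_i+R_i)^5 .
\]
By \eqref{RD},
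\[
|(-\Delta+h-5\tilde U^4)Y|=|\mu\partial_\mu\cE|\lesssim\mu^{5/2}(r^{-1}s^{-2}+ms^{-4})\qquad\text{on }\Omega .
\]
The integral of the right side against $\cB$ is $O(\eta)$. Testing \eqref{eq} with $Y$ and using \eqref{tau}, we obtain
\[
\int_\Omega Y\cE=\int_\Omega Y(u_k^p-u_k^5)+O(\eta^2)=\sum_i\int_{\R^3}Z_{i0}(B_i^p-B_i^5)+O(\eta^2).
\]
By scaling, $\int Z_{i0}B_i^5=0$ and $\int Z_{i0}B_i^p=\frac\tau{2(p+1)}\mu_i^{\tau/2}\int B^{p+1}$. Hence
\begin{equation}\label{tested}
\int_\Omega Y\cE=\frac{n\mu t}2+O(\eta^2).
\end{equation}

\emph{Step 3. The inner region.} Fix a small $\varrho<\delta$. On $\BB_\varrho(x_i)$,
\[
Y\cE=Z_{i0}(hD_i-5B_i^4R_i)+O(|R_i||D_i|+B_i^4R_i^2).
\]
The error integrates to $O(\mu^3\varrho)$ plus negligible terms. Since $Z_{i0}$, $D_i$ and $B_i$ are radial, we may replace $h$ and $R_i$ in the main term by their spherical means. The remainders from Step 1 contribute $O(\mu^3\varrho^\sigma)$ plus negligible terms. By \eqref{int1} and \eqref{int2}, the other terms are
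\[
-5R_i(x_i)\int_{\BB_\varrho(x_i)}B_i^4Z_{i0}=24\pi^2\mu\lambda_i(M_h\bl)_i+O(\mu^3m\varrho^{-2})
\]
and $h(x_i)$ times
\[
\int_{\BB_\varrho(x_i)}Z_{i0}\Big(D_i-\frac{5\sqrt3}2\mu_i^{1/2}rB_i^4\Big)=-6\sqrt3\pi^2\mu_i^2+\frac{144\pi\mu_i^3}\varrho+O(\mu^5\varrho^{-3}).
\]

\emph{Step 4. The outer region.} Away from the points $x_{i,0}$ we have, uniformly,
\[
\mu^{-1/2}Y\to\frac\cG2,\qquad\mu^{-5/2}\cE\to(-\Delta+a)\sum_i\zeta_id_i-\cG^5,\qquad d_i:=-\frac{3\sqrt3}2\frac{\lambda_{i,0}^5}{r_i^3}.
\]
Here $\zeta_i$ and $r_i$ are centered at $x_{i,0}$. Let $\Omega_\varrho=\Omega\setminus\bigcup_i\BB_\varrho(x_{i,0})$. Green's formula and \eqref{meanG} give
\begin{align*}
\int_{\Omega_\varrho}\cG\,(-\Delta+a)(\zeta_id_i)&=\int_{\partial\BB_\varrho(x_{i,0})}(\cG\,\partial_rd_i-d_i\,\partial_r\cG)\\
&=36\pi\lambda_{i,0}^6\Big(\frac1{\varrho^3}+\frac{a(x_{i,0})}\varrho\Big)+O(\varrho^\sigma).
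\end{align*}
Adding the two regions we find, up to terms which are negligible for fixed $\varrho$,
\begin{align*}
\int_\Omega Y\cE={}&\frac\mu2\Psi_h-\frac{\mu^2}2A_h+O(\mu^3\varrho^\sigma)\\
&-\frac{\mu^3}2\bigg[\int_{\Omega_\varrho}\cG^6-\sum_i\lambda_{i,0}^6\Big(\frac{36\pi}{\varrho^3}+\frac{324\pi a(x_{i,0})}\varrho\Big)\bigg].
\end{align*}
Compare with \eqref{tested}, let $k\to\infty$, and then let $\varrho\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first assertion is Proposition \ref{conc}, and (ii) follows from \eqref{psi}. By Lemma \ref{green}(iii) and the resolvent identity \eqref{res},
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_h(\bz_k)&=\Psi_a(\bz_k)+\eps Q_V(\bz_k)-\eps^2Q^{(2)}+o(\eps^2),\\
\nabla\Psi_h(\bz_k)&=\nabla\Psi_a(\bz_k)+\eps\nabla Q_V(\bz_k)+O(\eps^2).
\end{aligned}
\end{equation}
With $\bm\delta=\bl-\bL(\bx)$ we also have
\begin{equation}\label{rho}
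\begin{aligned}
\Psi_a(\bl,\bx)&=48\pi^2\big(\rho_a|\bl|^2+\langle\bm\delta,(M_a-\rho_a)\bm\delta\rangle\big),\\
(\nabla\Psi_a)(\bL(\bx),\bx)&=48\pi^2\big(2\rho_a\bL,\ |\bL|^2\nabla\rho_a\big).
\end{aligned}
\end{equation}
We take $\delta$ so small that the local assumptions on $a$ hold on the balls $\bb_i$.

\emph{Proof of (i).} Let $t_0$ be a limit point of the bounded sequence $(t_k)$. By \eqref{K}, \eqref{system} and \eqref{Psi}, $\nabla\Psi_a(\bz_0)=t_0\nabla L(\bz_0)$. In particular
\[
48\pi^2(M_a(\bx_0)\bl_0)_i=t_0/\lambda_{i,0}.
\]
Pairing with $\bl_0$ gives $t_0=\Psi_a(\bz_0)/n$, so $t_k$ converges. Pairing with $\bL(\bx_0)$ shows that $\rho_a(\bx_0)$ is a positive multiple of $t_0$. If $t_0=0$, then $\bl_0=\bL(\bx_0)$ because the eigenvalue is simple, and $\nabla\rho_a(\bx_0)=0$ by \eqref{rho}.

In the rest of the proof $t\to0$. Put $e=\eps+\mu+t$.

\emph{Proof of (iii).} Here $\cK[h]=O(\mu+\eps)$, so $\nabla\Psi_a(\bz_k)=O(e)$. In particular $M_a(\bx_k)\bl_k=O(e)$. The matrix $M_a(\bx_k)$ is uniformly positive on $\bL(\bx_k)^\perp$, and the first entry of $\bm\delta_k=\bl_k-\bL(\bx_k)$ vanishes. Hence $\bm\delta_k=O(e)$. Since $\nabla\Psi_a$ is locally Lipschitz in $\bl$, the second identity in \eqref{rho} gives $\nabla\rho_a(\bx_k)=O(e)$.

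Now \eqref{L} yields $\rho_a(\bx_k)=o(e)$, and so $\Psi_a(\bz_k)=o(e)$. By \eqref{sum1} and \eqref{Psi}, $nt=\eps Q-\mu A+o(e)$. This implies $t\lesssim\eps+\mu$, and \eqref{law1} follows.

\emph{Proof of (iv).} Near the points $(x_{i,0},x_{j,0})$, the continuous function $H_a$ is harmonic in each variable. It is therefore harmonic in $\R^6$, and $\Psi_a$ is real-analytic near its zero $\bz_0$. By \cite{Lo}, $|\Psi_a|\lesssim|\nabla\Psi_a|^{1+\alpha}$ near $\bz_0$ for some $\alpha>0$.

Since $\cK[a]=0$, \eqref{system} gives $\nabla\Psi_a(\bz_k)=O(\eps+t+\mu^{2-\beta})$. Choose $\beta$ with $(2-\beta)(1+\alpha)>2$. Then $\Psi_a(\bz_k)=o(\eps+t+\mu^2)$. As $A_h=O(\eps)$, Proposition \ref{refined} yields $nt=\eps Q-\mu^2\cV+o(\eps+t+\mu^2)$. This implies \eqref{law0}.

\emph{Proof of (v).} Recall that $M_a$ and $\bL$ are $C^1$, that $\rho_a$ is $C^2$, and that $\bm\delta=0$ at $\bz_0$. So \eqref{rho} shows that $\nabla\Psi_a$ is differentiable at $\bz_0$. On $\{\lambda_1=1\}$ the Hessian is the quadratic form
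\[
48\pi^2\big(|\bl_0|^2\langle\dot{\bx},D^2\rho_a(\bx_0)\dot{\bx}\rangle+2\langle\dot{\bm\delta},M_a(\bx_0)\dot{\bm\delta}\rangle\big),\qquad\dot{\bm\delta}=\dot{\bl}-D\bL(\bx_0)\dot{\bx}.
\]
It is non-degenerate because $M_a(\bx_0)$ is positive definite on $\{\dot\delta_1=0\}$.

By \eqref{K}, \eqref{system} and \eqref{Psi}, the gradient of $\Psi_a|_{\{\lambda_1=1\}}$ at $\bz_k$ is $\bm w_k+o(e)$. Hence $\bz_k-\bz_0=\mathsf H^{-1}\bm w_k+o(e)$, and
\begin{align*}
\Psi_a(\bz_k)&=\tfrac12\langle\bm w_k,\mathsf H^{-1}\bm w_k\rangle+o(e^2),\\
\eps Q_V(\bz_k)-\mu A_a(\bz_k)&=\eps Q-\mu A+\langle\eps\nabla'Q_V-\mu\nabla'A_a,\mathsf H^{-1}\bm w_k\rangle+o(e^2).
\end{align*}
Insert this, \eqref{Psi} and $A_h=A_a+\eps A_V$ into \eqref{sum2}. Since $t\lesssim\eps+\mu$ by (iii), we obtain \eqref{law2}. \qed

\section{Proof of Theorem \ref{nec}}\label{sec5}

In this section $\tau=0$ and $\bz_0=(\bl_0,\bx_0)$ with $\bl_0=\bL(\bx_0)$. Let $\Omega'=\Omega\setminus\{x_{1,0},\dots,x_{n,0}\}$, and write $\mathcal LV:=\nabla Q_V(\bz_0)\in\R^{4n}$. We first construct perturbations of $V$ which change $\nabla Q_V$ at a nearby configuration but not at $\bz_0$.

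\begin{lemma}\label{dip}
\begin{enumerate}[(i)]
\item The linear map $\mathcal L:C_c^\infty(\Omega')\to\R^{4n}$ is onto. We fix a subspace $W$ on which it is bijective.
\item Let $\bm y\in\Omega^n_*$ have all its entries in $\Omega'$. For small $\varrho>0$ there is a linear map $\chi_\varrho:\R^{3n}\to C_c^\infty(\bigcup_i\BB_\varrho(y_i))+W$ such that
\[
\mathcal L\chi_\varrho(\bm q)=0,\qquad\|\chi_\varrho(\bm q)\|_D\le C|\bm q|,
\]
with $C$ independent of $\bm y$. As $\varrho\to0$, uniformly for bounded $\bm q$ and $\bl$,
\[
\|\chi_\varrho(\bm q)\|_\infty\to0,\qquad\nabla Q_{\chi_\varrho(\bm q)}(\bl,\bm y)\to\big(0,(\lambda_i^2\lambda_{i,0}^{-2}q_i)_i\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to non-zero factors, the components of $\mathcal LV$ are the integrals of $V\cG$ against $G_a(x_{i,0},\cdot)$ and $\nabla_xG_a(x_{i,0},\cdot)$. These $4n$ functions are linearly independent on $\Omega'$, as their singularities at the $x_{i,0}$ show. Since $\cG>0$, the claim follows.

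(ii) Let $0\le\zeta_\varrho\le1$ be smooth, supported in $(\varrho^2,\varrho)$ and equal to $1$ on $[2\varrho^2,\varrho/2]$, with $|\zeta_\varrho'(r)|\lesssim1/r$. For $|\bm q|\le1$ put
\[
\chi(x)=\frac1{8\pi\log(1/\varrho)}\sum_i\lambda_{i,0}^{-2}\,\zeta_\varrho(|x-y_i|)\,\frac{q_i\cdot(x-y_i)}{|x-y_i|}.
\]
Then $\|\chi\|_\infty\to0$. Also $\omega_\chi(r)\lesssim\min\{1,r/\varrho^2\}/\log(1/\varrho)$, so $\|\chi\|_D\lesssim1$. By \eqref{N},
\[
48\pi^2\lambda_{i,0}^2\nabla N\chi(y_i)\to q_i,\qquad\nabla N\chi(x_{i,0})\to0 .
\]
Lemma \ref{green}(iii) now gives the stated limit for $\nabla Q_\chi$, and $\mathcal L\chi\to0$. Take $\chi_\varrho(\bm q)=\chi-(\mathcal L|_W)^{-1}\mathcal L\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
\emph{Step 1. The limit system.} Since \eqref{L} fails, there are $c>0$ and a sequence $\bm y\to\bx_0$ with $|\rho_a(\bm y)|>c|\nabla\rho_a(\bm y)|$. This is an open condition, so we may assume that all entries of $\bm y$ lie in $\Omega'$. Put $e=|\rho_a(\bm y)|>0$. By \eqref{rho}, along a subsequence,
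\[
e^{-1}(\nabla\Psi_a)(\bL(\bm y),\bm y)\to\bm v,
\]
where the $\bl$-component of $\bm v$ is $\pm96\pi^2\bl_0$. Choose $V_0\in W$ with $\mathcal LV_0=-\bm v$.

For $\xi=(\xi_1,\xi',\bm q)\in\R\times(\{0\}\times\R^{n-1})\times\R^{3n}$ set
\begin{equation}\label{param}
\eps=e(1+\xi_1),\qquad\bz=(\bL(\bm y)+e\xi',\bm y),
\end{equation}
and
\[
T\xi:=-\xi_1\bm v+(\xi'\cdot\nabla_{\bl})\nabla\Psi_a(\bz_0)+(0,\bm q).
\]
The $\bl$-component of $T\xi$ is $96\pi^2(\mp\xi_1\bl_0+M_a(\bx_0)\xi')$. The kernel of the symmetric matrix $M_a(\bx_0)$ is spanned by $\bl_0$, so $T$ is invertible.

Let $V'$ range over a bounded subset of a finite-dimensional space of smooth functions, with $\mathcal LV'=-\bm v$. Put $h=a+\eps(V'+\chi_\varrho(\bm q))$. By Lemma \ref{green}(iii),
\[
e^{-1}\nabla\Psi_h(\bz)=e^{-1}\nabla\Psi_a(\bz)+(1+\xi_1)\big(\nabla Q_{V'}(\bz)+\nabla Q_{\chi_\varrho(\bm q)}(\bz)\big)+O(e).
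\]
Moreover, $\nabla\Psi_a$ is a polynomial in $\bl$ with coefficients continuous in $\bx$. Using \eqref{K}, \eqref{F} and Lemma \ref{dip}, we conclude that
\begin{equation}\label{triple}
\lim_{\bm y\to\bx_0}\ \lim_{\varrho\to0}\ \lim_{\mu\to0}\ e^{-1}\cF(h,\bz,\mu,0)=T\xi+\xi_1(0,\bm q).
\end{equation}
Each limit is uniform in $V'$ and in $|\xi|\le\frac12$.

\emph{Step 2. Choice of scales.} Let $d_k=2^{-k}d_0$, where $0<d_0\le\frac12$ and $3d_0\|T^{-1}\|\le1$. We look for $V$ in the form
\[
V=V_0+\sum_{j\ge1}\chi^j(\bm q^j),\qquad|\bm q^j|\le d_j,
\]
where each $\chi^j$ is a map from Lemma \ref{dip}(ii). All such sums and their partial sums have uniformly bounded Dini norm. So all potentials below lie in one class $\cH_K$ if $e$ is small.

We choose $\bm y^k$, $e_k=|\rho_a(\bm y^k)|$, $\chi^k=\chi_{\varrho_k}$, $\mu_k$ and a tolerance $\varsigma_k>0$ by induction. At stage $k$, let $V'$ range over the partial sums $V_0+\sum_{j<k}\chi^j(\bm q^j)$. By \eqref{triple}, we can choose first $\bm y^k$, then $\varrho_k$, and then $\mu_k$ so that
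\begin{equation}\label{close}
\big|e_k^{-1}\cF\big(a+\eps(V'+\chi^k(\bm q)),\bz,\mu_k,0\big)-T\xi\big|\le2d_k^2\qquad\text{for }|\xi|\le d_k .
\end{equation}
We can also require that $|\bm y^k-\bx_0|$, $\varrho_k$ and $\mu_k$ are at most $1/k$, and that
\[
\mu_k\le\min_{[e_k/2,2e_k]}f,\qquad\|\chi^k(\bm q)\|_\infty\le2^{-k}\min_{j<k}\varsigma_j\quad\text{for }|\bm q|\le d_k .
\]
For the fixed value $\mu_k$, the map $\cF$ is uniformly continuous in $(h,\bl)$, because $\cH_K$ is compact. Choose $\varsigma_k$ so small that changing $h$ within $\cH_K$ by at most $\varsigma_k$ in the sup norm changes $\cF$ by at most $e_kd_k^2$.

\emph{Step 3. A fixed point.} Let $\mathcal X=\prod_k\{|\xi^k|\le d_k\}$, with the product topology. A point of $\mathcal X$ determines $V$, continuously in the sup norm. It determines $\eps_k$ and $\bz_k$ through \eqref{param}. Put $\cF_k=\cF(a+\eps_kV,\bz_k,\mu_k,0)$.

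The terms of $V$ with $j>k$ add up to at most $\varsigma_k$ in the sup norm. So \eqref{close} gives $|e_k^{-1}\cF_k-T\xi^k|\le3d_k^2$. Hence
\[
(\xi^k)_k\mapsto\big(\xi^k-e_k^{-1}T^{-1}\cF_k\big)_k
\]
is a continuous map of the compact convex set $\mathcal X$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. There $\cF_k=0$ for all $k$.

By Propositions \ref{red} and \ref{exp}, we obtain non-zero solutions of $-\Delta u_k+(a+\eps_kV)u_k=(u_k)_+^5$. They are positive because the Green's function is. They concentrate at $\bx_0$ by \eqref{psi} and $\bz_k\to\bz_0$, and $\mu_k\le f(\eps_k)$.

The function $V$ is Dini continuous. It is smooth away from the $x_{i,0}$, since there the series is locally finite modulo $W$. Finally, all partial sums $V'$ satisfy $Q_{V'}(\bz_0)=\frac12\bl_0\cdot\nabla_{\bl}Q_{V'}(\bz_0)=\mp48\pi^2|\bl_0|^2$. Hence $Q=\mp48\pi^2|\bl_0|^2\ne0$.

For $f(\eps)=\eps^2$ these solutions violate \eqref{law1} and \eqref{KL}. Together with Theorem \ref{main}(iii), this proves the last assertions.
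\end{proof}

\appendix

\section{Green's functions with Dini continuous potential}

For Dini continuous $f$ let $Nf(x)=\int_\Omega\Gamma(x-y)^2f(y)\,dy$. If $\BB_\delta(x)\subset\Omega$, then
\begin{equation}\label{N}
\nabla Nf(x)=\frac1{8\pi^2}\int_\Omega\big(f(y)-f(x)1_{\BB_\delta(x)}(y)\big)\frac{y-x}{|y-x|^4}\,dy,
\end{equation}
and $Nf\in C^1(\Omega)$. To see this, replace $|x-y|^2$ by $|x-y|^2+\varrho^2$ in $Nf$, differentiate, and use the oddness of the kernel. By the Dini condition, the gradients converge locally uniformly as $\varrho\to0$.

\begin{lemma}\label{green}
The following holds uniformly for $h,h+f\in\cH_K$.
\begin{enumerate}[(i)]
\item $0<G_h(x,y)\lesssim\Gamma(x-y)$.
\item $M_h\in C^1(\Omega^n_*)$. The function $H_h(\cdot,x)$ is locally Lipschitz, locally uniformly in $x$. The mean of its gradient over $\partial\BB_r(x)$ tends to $\frac12\nabla\phi_h(x)$ as $r\to0$, for each $h$ and $x$.
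\item Let $\dot M[f]_{ij}=\int_\Omega fG_h(x_i,\cdot)G_h(x_j,\cdot)$. Then, in $C^1_{\rm loc}(\Omega^n_*)$,
\begin{align*}
M_{h+f}&=M_h+\dot M[f]+O(\|f\|_\infty^2),\\
\dot M[f]&=\diag\big(Nf(x_i)\big)+O(\|f\|_\infty).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Products of kernels denote compositions of operators on $\Omega$. In the identity
\[
G_h=G_0-G_0hG_0+G_0hG_hhG_0
\]
the last two kernels are bounded and continuous, since $x\mapsto G_0(x,\cdot)$ is bounded and continuous in $L^2$. Together with the maximum principle, this gives (i). It also shows that $H_h$ is continuous and locally bounded.

We use the following fact. If $T(x,y)$ is continuous and symmetric and $|T|+|\Delta_xT|$ is locally bounded, then $T$ is $C^1$, with corresponding local bounds. Indeed, interior estimates bound $T(\cdot,y)$ in $C^{1,1/2}_{\rm loc}$, so $\nabla_xT$ is jointly continuous. By symmetry, so is $\nabla_yT$.

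This fact applies to $G_h$ off the diagonal. It also applies to $S=H_h-\Gamma h\Gamma$, because $\Delta_xS=hH_h$. Hence $\phi_h(x)=S(x,x)+Nh(x)$ and $M_h$ are $C^1$.

For (ii) it remains to study $y\mapsto(\Gamma h\Gamma)(y,x)$ near $x$. Split $h=h(x)1_{\BB_\delta(x)}+\tilde h$. The first part contributes a constant minus $h(x)|y-x|/(8\pi)$, whose gradient is bounded and has spherical mean zero. The second part has gradient
\[
\int_\Omega\nabla\Gamma(y-z)\,\tilde h(z)\,\Gamma(z-x)\,dz .
\]
The region $|z-x|\le2|y-x|$ contributes $O(\omega_h(2|y-x|))$. Elsewhere the integrand is dominated by a multiple of the integrable function $|\tilde h(z)||z-x|^{-3}$. So this gradient is bounded, and by \eqref{N} it tends to $\frac12\nabla Nh(x)$ as $y\to x$.

For (iii) we use the resolvent identity
\begin{equation}\label{res}
H_{h+f}-H_h=G_hfG_h-G_hfG_hfG_{h+f}.
\end{equation}
The last kernel is symmetric, and it and its Laplacian in $x$ are $O(\|f\|_\infty^2)$. The kernel $G_hfG_h-\Gamma f\Gamma$ and its Laplacian $hG_hfG_h+fH_h$ are locally $O(\|f\|_\infty)$. The same holds for $\Gamma f\Gamma$ off the diagonal. The fact above gives both expansions.
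\end{proof}

\section{Some computations}

Let $g=\sqrt3/|x|$ and $Z_0=-X_0B=\frac{\sqrt3}2(|x|^2-3)(3+|x|^2)^{-3/2}$. The substitution $|x|=\sqrt3y$ gives the following integrals over $\R^3$:
\begin{equation}\label{int1}
\begin{gathered}
\int B^5=4\pi\sqrt3,\qquad\int|x|B^5=24\pi,\\
\int B^6=\frac{3\sqrt3\pi^2}4,\qquad\int(g^2-B^2)=6\sqrt3\pi^2 .
\end{gathered}
\end{equation}
Differentiating the rescaled versions of the first two, we get $5\int B^4Z_0=2\pi\sqrt3$ and $5\int|x|B^4Z_0=36\pi$. Next,
\[
\int Z_0(B-g)=6\sqrt3\pi\int_0^\infty\Big(\frac{y^2(y^2-1)}{(1+y^2)^2}-\frac{y(y^2-1)}{(1+y^2)^{3/2}}\Big)dy=6\sqrt3\pi(3-\pi),
\]
because the integrals of the two fractions over $(0,R)$ are $R-\pi+o(1)$ and $R-3+o(1)$. At infinity,
\[
Z_0\Big(B-g-\frac{5\sqrt3}2|x|B^4\Big)=-36|x|^{-4}+O(|x|^{-6}).
\]
Therefore, as $R\to\infty$,
\begin{equation}\label{int2}
\int_{\BB_R}Z_0\Big(B-g-\frac{5\sqrt3}2|x|B^4\Big)=-6\sqrt3\pi^2+\frac{144\pi}R+O(R^{-3}).
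\end{equation}

\end{document}
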